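\documentclass{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\la}{\lambda}
\newcommand{\qbin}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}}
\newcommand{\RC}{\mathrm{RC}}
\newcommand{\SRC}{\mathrm{SRC}}
\newcommand{\SYT}{\mathrm{SYT}}
\newcommand{\Des}{\mathrm{Des}}
\newcommand{\maj}{\mathrm{maj}}
\newcommand{\ins}{\mathrm{ins}}
\newcommand{\rec}{\mathrm{rec}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\R}{\mathsf{R}}
\newcommand{\D}{\mathsf{D}}
\newcommand{\dt}{\tilde{\delta}}
\newcommand{\xt}{\tilde{\xi}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Rigged configurations for spin Kostka polynomials]
{A fermionic formula and a rigged configuration bijection for spin Kostka
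polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The spin Kostka polynomials of Wan and Wang expand Schur's $Q$-functions in
the Hall--Littlewood basis. We prove a fermionic formula of
Kirillov--Reshetikhin type for all of them. Its terms are rigged
configurations of a new kind, which we put in bijection with marked shifted
tableaux. This gives a spin charge statistic, and shows that the spin fake
degrees of the symmetric group are unimodal.
\end{abstract}

\maketitle

\section{Introduction}

The Kostka polynomial $K_{\la\mu}(q)$ is the coefficient of the
Hall--Littlewood function $\mathbf{P}_\mu(x;q)$ in the Schur function $s_\la$.
It has two classical subtraction-free expressions. One is the charge formula
of Lascoux and Sch\"utzenberger \cite{LS}. The other is the fermionic formula
of Kirillov and Reshetikhin \cite{KR}:
\begin{equation}\label{eq:KR}
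q^{n(\mu)}K_{\la\mu}(q^{-1})=\sum_\tau q^{cc(\tau)}\prod_{a,i\ge1}
\qbin{p_i^{(a)}+m_i(\tau^{(a)})}{m_i(\tau^{(a)})}.
\end{equation}
The sum runs over the sequences of partitions
$\tau^{(0)}=\mu,\tau^{(1)},\tau^{(2)},\dots$ with
$|\tau^{(a)}|=\la_{a+1}+\la_{a+2}+\cdots$ for which all the numbers
\[
p_i^{(a)}=Q_i(\tau^{(a-1)})-2Q_i(\tau^{(a)})+Q_i(\tau^{(a+1)})
\]
are nonnegative. Here $Q_i$ counts the cells in the first $i$ columns, $m_i$
counts the parts equal to $i$, $n(\mu)=\sum_i(i-1)\mu_i$, the brackets are
$q$-binomial coefficients, and $cc$ is a quadratic form recalled below.

The two expressions are linked by the bijection of Kerov, Kirillov and
Reshetikhin \cite{KKR,KR} between tableaux and rigged configurations. It was
extended to products of rectangles in \cite{KSS}. Okado, Schilling and
Shimozono \cite{OSS1} found its counterpart for the vector representation of
every nonexceptional affine algebra, and the general nonexceptional case was
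completed in \cite{OSSc}.

This theory does not cover the projective representations of the symmetric
group or the queer Lie superalgebra, whose characters are Schur's functions
$\mathbf{Q}_\xi$, indexed by strict partitions $\xi$. Wan and Wang \cite{WW2}
defined the \emph{spin Kostka polynomials} by
\[
\mathbf{Q}_\xi(x)=\sum_\mu K^-_{\xi\mu}(q)\,\mathbf{P}_\mu(x;q).
\]
They interpreted them as graded multiplicities for the Hecke--Clifford algebra
and as $q$-weight multiplicities for the queer Lie superalgebra, and they asked
for a spin charge on marked shifted tableaux. A product formula is known for
$\mu=(1^n)$ \cite{WW1}, and a recursion for general $\mu$ \cite{JL}. One can
also expand $\mathbf{Q}_\xi$ in Schur functions by Stembridge's rule
\cite{Ste}, or by the crystal of \cite{HPS}, and apply the type $A$ theory to
each summand. This proves positivity and transports the ordinary charge, but it
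leaves a sum over ordinary shapes weighted by Stembridge's coefficients. To our
knowledge no analogue of \eqref{eq:KR} has been proved or conjectured.

In this paper we find that analogue and the bijection that goes with it. If
$\xi$ has $r$ parts, then
\begin{equation}\label{eq:main}
q^{n(\mu)}K^-_{\xi\mu}(q^{-1})=\sum_\nu q^{cc(\nu)}
\prod_{a=1}^r(-1;q)_{d_a}\prod_{a=1}^{r-1}\prod_{i\ge1}
\qbin{P_i^{(a)}+m_i(\nu^{(a)})}{m_i(\nu^{(a)})},
\end{equation}
where $(-1;q)_d=2(1+q)\cdots(1+q^{d-1})$,
$d_a=\ell(\nu^{(a-1)})-\ell(\nu^{(a)})$, and
\[
P_i^{(a)}=Q_{i+1}(\nu^{(a-1)})-2Q_i(\nu^{(a)})+Q_{i-1}(\nu^{(a+1)})-1 .
\]
The full statement is Theorem \ref{thm:main}. For $\mu=(1^n)$ all terms of
\eqref{eq:main} have the same center of symmetry, which has no counterpart in
\eqref{eq:KR}. It follows that the spin fake degrees are unimodal, although
ordinary fake degrees need not be.

As in \cite{OSS1}, the bijection removes one letter at a time by shortening a
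chain of singular strings, with a special rule at the boundary. As in
\cite{OSS2}, we control it by an embedding into type $A$. The symmetry used in
\cite{OSS2} is a diagram automorphism. Ours exchanges the index $a$ with the
length $i$, and strings with vacancies. This exchange underlies the
transposition theorem of \cite{KSS}; see also \cite{V}. It fails by one letter
along the diagonal, so the image of our embedding is not a set of fixed points
and has to be studied directly. The doubling of shifted tableaux goes back to
Worley, Sagan and Haiman \cite{Wo,Sa,H}. Deducing unimodality from a common
center is an argument of \cite{GOS,Ki}.

\section{Tableaux and rigged configurations of type $A$}

The cell $(a,j)$ lies in row $a$ and column $j$, and has \emph{content} $j-a$.
A \emph{corner} is a removable cell. A \emph{descent} of a standard tableau is
an entry $i$ such that $i+1$ lies in a lower row, or equivalently has smaller
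content; $\Des$ is the set of descents and $\maj$ is their sum. For a
composition $\mu$ put $Q_i(\mu)=\sum_k\min(i,\mu_k)$. Write $t_+=\max(t,0)$.
Throughout, $\xi$ is a strict partition of $n$ with $r$ parts.

\subsection{Marked shifted tableaux}
The shifted diagram of $\xi$ consists of the cells $(a,j)$ with
$a\le j<a+\xi_a$. A \emph{marked shifted tableau} is a filling of it by letters
$1'<1<2'<2<\cdots$ that weakly increases along rows and columns, with no $k'$
twice in a row and no $k$ twice in a column. It has weight $\mu$ if $\mu_k$ of
its entries are $k$ or $k'$. Let $\T(\xi,\mu)$ be the set of those of weight
$\mu$ with no prime on the diagonal. These sets have generating function
$\mathbf{P}_\xi=2^{-r}\mathbf{Q}_\xi$ \cite[III.8]{M}. If
$\mathbf{P}_\xi=\sum_\la g_{\xi\la}s_\la$, then
\begin{equation}\label{eq:gK}
K^-_{\xi\mu}(q)=2^r\sum_\la g_{\xi\la}K_{\la\mu}(q).
\end{equation}

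An entry in a cell of content $c$ has \emph{signed content} $c+1$ if it is
unprimed and $-c$ if it is primed. For $T\in\T(\xi,1^n)$ let $\gamma_i$ be the
signed content of the entry $i$ or $i'$, and put
$\Des(T)=\{i\mid\gamma_i>\gamma_{i+1}\}$. To standardize a tableau, renumber
the entries $k'$ and $k$ in increasing order of signed content and keep the
primes. This identifies $\T(\xi,\mu)$ with
\begin{equation}\label{eq:std}
\{T\in\T(\xi,1^n)\mid \Des(T)\subset\{\mu_1,\mu_1+\mu_2,\dots\}\}.
\end{equation}

\subsection{Doubled tableaux}
Replace each cell $(a,j)$ of the shifted diagram by an \emph{upper} cell
$(a,j+1)$ and a \emph{lower} cell $(j,a)$. The result is a partition $\xt$ of
$2n$, the \emph{double} of $\xi$. For $a\le r$ its $a$-th row has length
$\xi_a+a$ and its $a$-th column has length $\xi_a+a-1$.

Let $U$ be a standard tableau with $2n$ entries. Let $U_i$ be the jeu de taquin
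rectification of the entries $n-i+1,\dots,n+i$, and $\pi(U)$ that of the
entries $n+1,\dots,2n$, both renumbered from $1$. Call $U$ \emph{doubled} if
the shape of every $U_i$ is a double. Let $\U(\xi)$ be the set of doubled
tableaux of shape $\xt$. For $U\in\U(\xi)$ the shapes of $U_{i-1}$ and $U_i$
differ by the two cells coming from one shifted cell. Put $i$ in that shifted
cell, and prime it if the largest entry of $U_i$ is in the lower cell. Call the
result $T(U)$.

The next lemma is essentially known \cite{Wo,Sa,H,Ste}. We prove it in the form
we need.

\begin{lemma}\label{lem:double}
\begin{enumerate}
\item The map $U\mapsto T(U)$ is a bijection $\U(\xi)\to\T(\xi,1^n)$, and
$\Des(T(U))=\Des(\pi(U))$.
\item If $U$ is doubled, then $n\notin\Des(U)$, and for $1\le i<n$ exactly one
of $n-i$ and $n+i$ is a descent of $U$.
\item A standard tableau of shape $\la\vdash n$ has exactly $g_{\xi\la}$
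preimages in $\U(\xi)$ under $\pi$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) One passes from $U_i$ to $U_{i-1}$ by deleting the largest entry, then
deleting the smallest and sliding. This is reversible once the two vacated
cells are given in order. Both orders can occur unless the shifted cell is
diagonal, in which case the upper cell is vacated first. So the map is
bijective.

Let $b_i$ be the cell of the largest entry of $U_i$. Its content is $\gamma_i$.
Let $b$ be the cell of the second largest entry of $U_{i+1}$. Slides preserve
descents, so $i\in\Des(\pi(U))$ if and only if the content of $b$ exceeds
$\gamma_{i+1}$. The cell $b$ is equal or adjacent to $b_i$, and its content is
not $\gamma_{i+1}$. Also $\gamma_{i+1}\ne\gamma_i$, since otherwise two
neighbors of the corner $b_i$ would have been added before $b_{i+1}$. Hence the
condition is $\gamma_i>\gamma_{i+1}$.

(2), (3) Write $\ins$ and $\rec$ for the Robinson--Schensted tableaux. For a
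word $w=w_1\cdots w_n$ with distinct letters let
$\hat w=w_n\cdots w_1w_1\cdots w_n$. Call a semistandard tableau on a
difference of two doubles \emph{symmetric} if each letter occurs exactly twice,
in the upper and lower cell of one shifted cell. We claim that $\ins(\hat w)$
is symmetric.

Put $\ins(w)$ to the right of the $n\times(n+1)$ rectangle, which is a double,
and put its transpose below the rectangle. This skew tableau is symmetric and
rectifies to $\ins(\hat w)$. Choose a corner of the inner shifted shape, and
slide first into its upper cell and then into its lower cell. The first slide
stays among upper cells: when the hole is at $(a,a+1)$, an entry below it equals
the entry at $(a+1,a+2)$, and so exceeds the entry at $(a,a+2)$. The second
slide is the mirror image of the first. Indeed, when its hole is at $(a,a)$, the
entry to the right has just come from $(a,a+2)$. It equals the entry below, and
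the latter moves up. So symmetry is preserved, and the claim follows.

Since $\rec(\hat w)_i$ is the recording tableau of
$w_i\cdots w_1w_1\cdots w_i$, the tableau $\rec(\hat w)$ is doubled. There are
$g^\xi$ symmetric tableaux of shape $\xt$ on the letters $1,\dots,n$, where
$g^\xi$ counts standard shifted tableaux. By (1), $|\U(\xi)|=2^{n-r}g^\xi$.
Schur's identity $\sum_\xi2^{n-r}(g^\xi)^2=n!$ now shows that the injection
$w\mapsto(\ins(\hat w),\rec(\hat w))$ from permutations to pairs of such
tableaux of equal shape is onto. So every $U\in\U(\xi)$ equals $\rec(\hat w)$
for exactly $g^\xi$ permutations $w$. This gives (2).

We have $\pi(\rec(\hat w))=\rec(w)$, and the shape of $\hat w$ depends only on
$\ins(w)$. Hence the number of preimages in (3) depends only on $\xi$ and
$\la$; call it $g'_{\xi\la}$. By (1) and \eqref{eq:std},
$|\T(\xi,\mu)|=\sum_\la g'_{\xi\la}K_{\la\mu}(1)$ for all $\mu$. So
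$g'_{\xi\la}=g_{\xi\la}$.
\end{proof}

\subsection{Rigged configurations}
Let $\kappa=(\kappa_1,\dots,\kappa_{s'})$ and $\mu=(\mu_1,\dots,\mu_s)$ be
compositions with $|\kappa|+|\mu|=|\la|$. They index a product of columns of
heights $\kappa_i$ and rows of lengths $\mu_i$. A \emph{configuration} is a
sequence $\tau^{(0)}=\mu,\tau^{(1)},\dots$, in which $\tau^{(a)}$ for $a\ge1$
is a partition of $|\mu|+Q_a(\kappa)-\la_1-\dots-\la_a$. It is
\emph{admissible} if its vacancy numbers
\[
p_j^{(a)}=Q_j(\tau^{(a-1)})-2Q_j(\tau^{(a)})+Q_j(\tau^{(a+1)})+m_a(\kappa)
\qquad(a,j\ge1)
\]
are nonnegative. The parts of $\tau^{(a)}$ are called \emph{strings}. A
\emph{rigging} $J$ labels the strings of length $j$ in $\tau^{(a)}$ by a
multiset of integers from $[0,p_j^{(a)}]$. A string is \emph{singular} if its
label is $p_j^{(a)}$. Let $\RC(\la;\kappa,\mu)$ be the set of admissible rigged
configurations. With $\beta_j^{(a)}$ the length of the $j$-th column of
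$\tau^{(a)}$ and $|J|$ the sum of the labels, put
\[
cc(\tau)=\sum_{a,j\ge1}\beta_j^{(a)}(\beta_j^{(a)}-\beta_j^{(a+1)}),\qquad
cc(\tau,J)=cc(\tau)+|J|.
\]
Thus the right side of \eqref{eq:KR} is the generating function of
$\RC(\la;\emptyset,\mu)$.

If $\mu_s=1$, the map $\delta$ is defined as follows. Put $\ell^{(0)}=1$. For
$a=1,2,\dots$ select a shortest singular string of $\tau^{(a)}$ of length
$\ell^{(a)}\ge\ell^{(a-1)}$, and let $b$ be the first index for which there is
none. Delete $\mu_s$ and the last cell in row $b$ of $\la$. Shorten each
selected string by one and make it singular, and keep all other labels. If
$\kappa_{s'}=1$, the map $\dt$ is defined in the same way, but it deletes
$\kappa_{s'}$, and every label is complemented in its interval before and
afterwards.

Cut $1,\dots,|\la|$ into consecutive blocks of sizes
$\kappa_{s'},\dots,\kappa_1,\mu_1,\dots,\mu_s$. Let $\SYT(\la;\kappa,\mu)$ be
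the set of standard tableaux of shape $\la$ in which $i$ is a descent whenever
$i$ and $i+1$ lie in one $\kappa$-block, and is not a descent whenever they lie
in one $\mu$-block. We use the following form of the bijection and evacuation
theorems of \cite{KSS}; see also \cite{Sch}.

\begin{theorem}[\cite{KKR,KR,KSS}]\label{thm:A}
There are bijections $\Phi:\RC(\la;\kappa,\mu)\to\SYT(\la;\kappa,\mu)$ with
these properties.
\begin{enumerate}
\item $\delta$ corresponds to deleting the largest entry, and $\dt$ to deleting
the smallest entry, rectifying and renumbering.
\item Replacing $\mu_s=k>1$ by the two parts $k-1,1$ gives an inclusion of sets
of tableaux, which corresponds to keeping all strings and labels. Doing the
same to $\kappa_{s'}=k>1$ corresponds to adding a string of length $1$ and
label $0$ to each of $\tau^{(1)},\dots,\tau^{(k-1)}$.
\item If all parts of $\kappa$ and $\mu$ are $1$, then $cc=\maj\circ\Phi$.
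\end{enumerate}
\end{theorem}

\subsection{Arrays of words}
We rewrite rigged configurations so that rows and columns play the same role.
Put $h(a,j)=\min(j,\la_a)-\min(j,\la_{a+1})$. This is the number of columns of
length $a$ among the first $j$ columns of $\la$. Write
\[
m(a,j)=m_j(\tau^{(a)}),\qquad \hat p(a,j)=p_j^{(a)}-h(a,j).
\]

\begin{lemma}\label{lem:support}
In an admissible configuration $\hat p(a,j)\ge0$. Moreover $m(a,j)=0$ if
$j>\la_{a+1}$, and $\hat p(a,j)=0$ if $j\ge\la_a$.
\end{lemma}

\begin{proof}
Put $\eps(a,j)=|\tau^{(a)}|-Q_j(\tau^{(a)})$, which decreases strictly in $j$
until it vanishes. Then
\[
p_j^{(a)}=\la_a-\la_{a+1}-\eps(a-1,j)+2\eps(a,j)-\eps(a+1,j),
\]
also for $j=0$, where $p_0^{(a)}=m_a(\kappa)\ge0$. We show by descending
induction on $a$ that $\eps(a-1,j)\le(\la_a-j)_+$ for $j\ge\la_{a+1}$. By
induction $\eps(a,j)=\eps(a+1,j)=0$ for these $j$. Hence $p_j^{(a)}\ge0$ gives
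the bound at $j=\la_{a+1}$, and it follows for larger $j$. Finally
$\hat p(a,j)=(\la_a-j)_+-\eps(a-1,j)$ for $j\ge\la_{a+1}$, and $h(a,j)=0$ for
$j\le\la_{a+1}$.
\end{proof}

Place in each cell $(a,j)$ of $\la$ a word $x_{aj}$ with $m(a,j)$ letters $\D$
and $\hat p(a,j)$ letters $\R$. Each $\D$ stands for a string, and its label is
the number of letters $\R$ to its left. By Lemma \ref{lem:support} this array
$x$ determines the rigged configuration, and we identify the two. The lemma
also says:
\begin{itemize}
\item[(A)] a cell with no cell below it contains no $\D$, and a cell with no
cell to its right contains no $\R$.
\end{itemize}
The two maps in Theorem \ref{thm:A}(2) attach $\R$ to the right end of $x_{1j}$
for $j<k$, respectively $\D$ to the left end of $x_{j1}$ for $j<k$.

\begin{lemma}\label{lem:walk}
The map $\delta$ is given by a walk $c_0=(1,1),c_1,c_2,\dots$. If $x_{c_t}$ is
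nonempty, remove its last letter $e_t$. Step right if $e_t=\R$ and down if
$e_t=\D$. Deposit $e_t$ at the right end of the word in $c_{t+1}-(1,1)$, if
this is a cell. The first empty word that the walk meets lies in a corner of
$\la$, and this corner is deleted. The map $\dt$ is given by the same rule with
left ends in place of right ends.
\end{lemma}

\begin{proof}
Put $\ell^{(b)}=\la_b$. By Lemma \ref{lem:support},
$\ell^{(b-1)}\le\ell^{(b)}$. From the definitions, $\hat p(a,j)$ drops by one
for $\ell^{(a-1)}\le j<\ell^{(a)}$ and $a\le b$. It rises by one for
$\ell^{(a)}\le j<\ell^{(a+1)}$ and $a<b$, and is otherwise unchanged. A cell of
the first kind has no singular string, and it contains an $\R$ because the new
value of $\hat p$ is nonnegative. So its word ends in $\R$. For $a<b$ the word
in $(a,\ell^{(a)})$ ends in $\D$, and the corner $(b,\la_b)$ is empty by (A).
All changes take place at right ends, since old labels are kept and new strings
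are singular. Complementing labels reverses each word, which gives the rule for
$\dt$.
\end{proof}

\section{Spin rigged configurations and the bijection}

\subsection{The fermionic formula}
Let $\mu$ be a composition of $n$. A \emph{spin configuration} is a sequence
$\nu^{(0)}=\mu,\nu^{(1)},\dots$, in which $\nu^{(a)}$ for $a\ge1$ is a
partition of $\xi_{a+1}+\xi_{a+2}+\cdots$. It is \emph{admissible} if
\[
P_i^{(a)}=Q_{i+1}(\nu^{(a-1)})-2Q_i(\nu^{(a)})+Q_{i-1}(\nu^{(a+1)})-1\ge0
\qquad(1\le a\le r,\ i\ge1).
\]
For $a=r$ this is automatic. Write $m_i^{(a)}=m_i(\nu^{(a)})$, and let
$\alpha_i^{(a)}$ be the number of parts of $\nu^{(a)}$ that are at least $i$.
Put $d_a=\alpha_1^{(a-1)}-\alpha_1^{(a)}$ for $1\le a\le r$, and
\begin{align*}
cc(\nu)&=\sum_{a\ge1}\Bigl(\sum_{i\ge1}(\alpha_i^{(a)})^2
-\sum_{i\ge1}\alpha_{i+1}^{(a)}\alpha_i^{(a+1)}
-\binom{\alpha_1^{(a)}}{2}\Bigr),\\
\hat P_i^{(a)}&=P_i^{(a)}-\min(i,\xi_a-1)+\min(i,\xi_{a+1}).
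\end{align*}
The sum in \eqref{eq:main} runs over the admissible spin configurations.

\begin{lemma}\label{lem:spin}
In an admissible spin configuration $d_a\ge1$, $\hat P_i^{(a)}\ge0$, and
$m_i^{(a)}=0$ for $i>\xi_{a+1}$. Moreover
\begin{equation}\label{eq:center}
2\,cc(\nu)+\sum_{a,i\ge1}m_i^{(a)}P_i^{(a)}+\sum_{a=1}^r\binom{d_a}{2}
=\binom{\ell(\mu)}{2}+\sum_{i\ge1}\alpha_{i+1}^{(0)}\alpha_i^{(1)}.
\end{equation}
\end{lemma}

\begin{proof}
We have $0\le P_1^{(a)}\le2d_a-1$, so $d_a\ge1$. With
$\eps(a,i)=|\nu^{(a)}|-Q_i(\nu^{(a)})$,
\[
P_i^{(a)}=\xi_a-\xi_{a+1}-1-\eps(a-1,i+1)+2\eps(a,i)-\eps(a+1,i-1).
\]
As in Lemma \ref{lem:support}, descending induction on $a$ gives
$\eps(a-1,t)\le(\xi_a-t)_+$ for $t>\xi_{a+1}$. The case $a=r$ holds because
$|\nu^{(r-1)}|=\xi_r$, and the induction step uses $P_i^{(a)}\ge0$ at
$i=\xi_{a+1}$. So $\nu^{(a)}$ has no part larger than $\xi_{a+1}$, and
\begin{equation}\label{eq:Phat}
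\hat P_i^{(a)}=(\xi_a-1-i)_+-\eps(a-1,i+1)\ge0\qquad(i\ge\xi_{a+1}).
\end{equation}
For $i\le\xi_{a+1}$ we have $\hat P_i^{(a)}=P_i^{(a)}$. To get
\eqref{eq:center}, add the identities
\begin{align*}
\sum_im_i^{(a)}P_i^{(a)}&=\alpha_1^{(a)}(\alpha_1^{(a-1)}-1)
+\sum_i\bigl(\alpha_{i+1}^{(a-1)}\alpha_i^{(a)}-2(\alpha_i^{(a)})^2
+\alpha_{i+1}^{(a)}\alpha_i^{(a+1)}\bigr)\quad(a\ge1),\\
\sum_{a=1}^r\binom{d_a}{2}&=\binom{\ell(\mu)}{2}
+\sum_{a\ge1}\alpha_1^{(a)}(\alpha_1^{(a)}-\alpha_1^{(a-1)}).\qedhere
\end{align*}
\end{proof}

\subsection{Spin rigged configurations}
A \emph{spin rigged configuration} is a triple $(\nu,J,S)$. Here $\nu$ is an
admissible spin configuration, $J$ labels the strings of length $i$ in
$\nu^{(a)}$ by a multiset of integers from $[0,P_i^{(a)}]$, and
$S=(S^{(1)},\dots,S^{(r)})$ is a list of subsets
$S^{(a)}\subset\{1,\dots,d_a-1\}$. Denote the set of these triples by
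$\SRC(\xi,\mu)$. Put
\[
cc(\nu,J,S)=cc(\nu)+|J|+|S|,
\]
where $|S|$ is the sum of the elements of all the $S^{(a)}$. The right side of
\eqref{eq:main} is $2^r$ times the generating function of $\SRC(\xi,\mu)$.

\subsection{The bijection from rigged configurations to tableaux}
Let $\mu=(\mu_1,\dots,\mu_s)$. Section \ref{sec:alg} defines a map $\partial$
which lowers $\mu_s$ by one, removes a corner from the shifted diagram, and
declares that corner primed or unprimed. A part that becomes zero is dropped.
Write $s$ or $s'$ in the removed corner accordingly, and repeat until nothing
is left. Denote the resulting filling by $\Psi(\nu,J,S)$.

\begin{theorem}\label{thm:main}
Let $\xi$ be a strict partition of $n$.
\begin{enumerate}
\item For every composition $\mu$ of $n$, the map
$\Psi:\SRC(\xi,\mu)\to\T(\xi,\mu)$ is a bijection.
\item If $\mu=(1^n)$, then $cc=\maj\circ\Psi$.
\item For every partition $\mu$ of $n$, the fermionic formula \eqref{eq:main}
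holds.
\end{enumerate}
\end{theorem}

The proof is given in section \ref{sec:proof}. Let $T$ be a marked shifted
tableau whose weight is a partition $\mu$, and let $T_0$ be $T$ with its
diagonal primes erased. Define the \emph{spin charge} of $T$ as
$n(\mu)-cc(\Psi^{-1}(T_0))$. Theorem \ref{thm:main} gives the following answer
to the question of Wan and Wang.

\begin{cor}
$K^-_{\xi\mu}(q)$ is the generating function, by spin charge, of the marked
shifted tableaux of shape $\xi$ and weight $\mu$.
\end{cor}

\begin{example}
For $\xi=(4,2)$ and $\mu=(2,2,2)$ the configurations are $\nu^{(1)}=(2)$ and
$\nu^{(1)}=(1,1)$. They contribute $4q^2(1+q)^2$ and $4q^3(1+q)(1+q+q^2)$ to
\eqref{eq:main}. Hence $K^-_{\xi\mu}(q)=4(1+2q+3q^2+3q^3+q^4)$, which is not
palindromic.
\end{example}

\begin{cor}\label{cor:uni}
If every part of $\mu$ equals $1$ or exceeds $\xi_2$, then $K^-_{\xi\mu}(q)$ is
palindromic and unimodal. In particular this holds for the spin fake degrees
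$K^-_{\xi,(1^n)}(q)$.
\end{cor}

\begin{proof}
The $q$-binomial coefficients and the polynomials $(-1;q)_d$ are palindromic
and unimodal, and these properties pass to products \cite{St}. The term of
$\nu$ in \eqref{eq:main} is centered at half the left side of
\eqref{eq:center}. By Lemma \ref{lem:spin}, $\alpha_i^{(1)}=0$ for $i>\xi_2$.
For $i\le\xi_2$ the number $\alpha_{i+1}^{(0)}$ is the number $N$ of parts of
$\mu$ larger than $\xi_2$. So the right side of \eqref{eq:center} is
$\binom{\ell(\mu)}{2}+N(n-\xi_1)$, which does not depend on $\nu$.
\end{proof}

The unimodality of $(-1;q)_d$ is a classical theorem of Dynkin and Hughes. We
use it here and do not reprove it. For the staircase $\xi=(r,r-1,\dots,1)$ one
has $\mathbf{P}_\xi=s_\xi$ \cite[III.8]{M}. So Corollary \ref{cor:uni} shows
that $\maj$ is unimodal on the ordinary standard tableaux of every staircase
shape. This is a case of the unimodality conjecture of Billey, Konvalinka and
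Swanson \cite{BKS}.

\section{The bijection algorithm}\label{sec:alg}

\subsection*{Shifted arrays}
Write $(\nu,J,S)$ as an array of words on the shifted diagram. For $i\ge1$ the
cell $(a,a+i)$ holds a word with $m_i^{(a)}$ letters $\D$ and $\hat P_i^{(a)}$
letters $\R$, which encodes the labels as in type $A$. The diagonal cell
$(a,a)$ holds the word $u^{(a)}$ of length $d_a-1$ whose $i$-th letter is $\D$
if $i\in S^{(a)}$ and $\R$ otherwise. By Lemma \ref{lem:spin} no information is
lost.

\subsection*{Algorithm $\partial$}
First attach $\R$ to the right end of the word in $(1,j)$ for each $j<\mu_s$.
Then walk from $(1,1)$ by the rules below. At each moment either the right ends
or the left ends of all words are \emph{active}.

\emph{At a diagonal cell $(a,a)$.} If $\xi_a=1$, stop; the cell is unprimed.
Otherwise remove the last letter of $u^{(a)}$, if there is one. Make the left
ends active if this letter is $\D$, and the right ends if it is $\R$ or if
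there is no letter. If $a>1$, attach $\R$ to the active end of the word in
$(a-1,a)$. Step right.

\emph{At a cell $(a,j)$ with $j>a$.} If its word is empty, stop; the cell is
primed exactly when the left ends are active. Otherwise remove the letter at
the active end.
\begin{enumerate}
\item[(R)] If it is $\R$, attach it to the active end of the word in $(a-1,j)$,
provided $a>1$. Step right.
\item[(D)] If it is $\D$ and $j>a+1$, attach it to the active end of the word
in $(a,j-1)$. Step down.
\item[(D$'$)] If it is $\D$ and $j=a+1$, attach a letter to the right end of
$u^{(a)}$: the letter $\D$ if the right ends are active, and $\R$ if the left
ends are. Attach nothing if the walk has just visited $(a,a)$ and found it
empty. Step down.
\end{enumerate}

\subsection*{New array}
Delete the cell where the walk stopped, and lower $\mu_s$ by one.

\begin{example}
Let $\xi=(3,2)$, $\mu=(1^5)$, $\nu^{(1)}=(1,1)$ with both labels $0$,
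$S^{(1)}=\{2\}$ and $S^{(2)}=\{1\}$. Then $cc=3+2+1=6$. With a dot for the
empty word, the successive arrays are
\[
\begin{matrix}\R\D&\D\D&\cdot\\&\D&\cdot\end{matrix}
\ \xrightarrow{5'}\
\begin{matrix}\R\R&\R\D&\cdot\\&\cdot&\end{matrix}
\ \xrightarrow{4}\
\begin{matrix}\R\D&\R&\cdot\end{matrix}
\ \xrightarrow{3'}\
\begin{matrix}\R&\cdot\end{matrix}
\ \xrightarrow{2}\ \cdot\ \xrightarrow{1}\ \emptyset .
\]
The tableau has rows $1\,2\,3'$ and $4\,5'$. Its signed contents are
$1,2,-2,1,-1$, so its major index is $2+4=6$.
\end{example}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

Put $\la=\xt$. Let $\la^\circ$ be $\la$ with the last cell of each of the first
$r$ rows removed. It is self-conjugate, and its cells on or above the diagonal
form the shifted diagram of $\xi$. A cell $(a,j)\in\la^\circ$ with $a<j$ is
\emph{exposed} if $(a+1,j)\notin\la^\circ$. For a cell $c=(a,j)$ write
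$c^*=(j,a)$. For a word $w$, let $\bar w$ be obtained by reversing $w$ and
exchanging $\R$ with $\D$.

Call an array $x\in\RC(\la;\mu,\mu)$ \emph{doubled} if:
\begin{itemize}
\item for $c\in\la^\circ$ above the diagonal, $x_c=\overline{x_{c^*}}$ if $c$
is not exposed, and $x_c=\overline{x_{c^*}}\,\R$ if $c$ is exposed;
\item each diagonal word has the form $\bar u\,\R\,u$;
\item the cells of $\la/\la^\circ$ hold the empty word.
\end{itemize}
By (A), an exposed cell $c$ then contains only letters $\R$, and $c^*$ only
letters $\D$. To \emph{fold} a doubled array, put $\overline{x_{c^*}}$ in each
cell $c\in\la^\circ$ above the diagonal, and replace each diagonal word
$\bar u\R u$ by $u$. We prove three statements.
\begin{enumerate}
\item[(I)] Folding is a bijection from the doubled arrays in $\RC(\la;\mu,\mu)$
onto $\SRC(\xi,\mu)$.
\item[(II)] An array $x\in\RC(\la;\mu,\mu)$ is doubled if and only if the
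tableau $\Phi(x)$ is doubled. In that case $\Psi$ sends the fold of $x$ to the
tableau with standardization $T(\Phi(x))$.
\item[(III)] Parts (2) and (3) of the theorem hold.
\end{enumerate}
By Lemma \ref{lem:double}(1),(2) and \eqref{eq:std}, the map $U\mapsto T(U)$
identifies $\U(\xi)\cap\SYT(\la;\mu,\mu)$ with $\T(\xi,\mu)$. So (I) and (II)
prove part (1).

\subsection{Folding}

\begin{proof}[Proof of (I)]
For a configuration $\tau$ put $\psi(a,j)=Q_j(\tau^{(a)})-Q_a(\mu)$, where
$a,j\ge0$. For $a,j\ge1$,
\begin{equation}\label{eq:psi}
\begin{split}
m(a,j)&=2\psi(a,j)-\psi(a,j-1)-\psi(a,j+1),\\
p_j^{(a)}&=\psi(a-1,j)-2\psi(a,j)+\psi(a+1,j).
\end{split}
\end{equation}
Put $\psi_\infty(a)=n-\la_1-\dots-\la_a$. Admissible configurations correspond
bijectively to the integer functions $\psi$ for which both expressions in
\eqref{eq:psi} are nonnegative, $\psi(0,j)=Q_j(\mu)$, $\psi(a,0)=-Q_a(\mu)$,
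and $\psi(a,j)=\psi_\infty(a)$ for large $j$.

Let $A(a,j)$ be the number of cells of $\la$ in the first $a$ rows and $j$
columns, and put
\[
E(a,j)=\psi(a,j)+\psi(j,a)+A(a,j+1)\qquad(0\le a\le j).
\]
This vanishes for $a=0$, and for fixed $a$ and large $j$. Let $1\le a<j$. For
$i\le a$, row $i$ of $\la$ has length $j+1$ if and only if column $i$ has
length $j$. Using this, we get
\begin{equation}\label{eq:E}
\begin{split}
E(a,j-1)-2E(a,j)+E(a,j+1)&=\hat p(j,a)-m(a,j),\\
E(a-1,j)-2E(a,j)+E(a+1,j)&=p_j^{(a)}-h(a,j+1)-m(j,a).
\end{split}
\end{equation}

Suppose $x$ is doubled. Then the first line of \eqref{eq:E} vanishes, so $E=0$
identically. In particular $\psi(a,a)=-\binom{a+1}{2}$ for $a\le r$. Let
$\nu^{(a)}$ be $\tau^{(a)}$ with its first $a$ columns removed. Using Lemma
\ref{lem:support} for $a>r$, we have
\begin{equation}\label{eq:unfold}
\psi(a,a+i)=\begin{cases}Q_i(\nu^{(a)})-\binom{a+1}{2}&\text{if }a\le r,\\
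\psi_\infty(a)&\text{if }a>r,\end{cases}
\qquad(i\ge0).
\end{equation}
Letting $i$ grow shows that $\nu$ is a spin configuration. By \eqref{eq:psi},
$p_{a+i}^{(a)}=P_i^{(a)}$ for $1\le a<r$ and $i\ge1$. So $\nu$ is admissible.
It determines $\psi$ through \eqref{eq:unfold} and $E=0$.

Conversely, let $\nu$ be an admissible spin configuration. Define $\psi$ by
\eqref{eq:unfold} for $a\le j$, and by $E=0$ for $a>j$. For $a,j\ge r$ we have
$A(a,j+1)=-\psi_\infty(a)-\psi_\infty(j)$, because $\la$ has as many cells
beyond column $j+1$ as below row $j$. Hence $E=0$ on the diagonal too, and
$\psi(a,j)=\psi_\infty(a)$ for $a,j\ge r$. So for $a,j>r$ the expressions
\eqref{eq:psi} equal $0$ and $\la_a-\la_{a+1}$. Now let $1\le a\le r$ and
$j=a+i>a$. From \eqref{eq:E} and \eqref{eq:unfold}, together with
\eqref{eq:Phat} when $a=r$, we get
\begin{equation}\label{eq:counts}
m(a,j)=\hat p(j,a)=m_i^{(a)},\qquad
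m(j,a)=p_j^{(a)}-h(a,j+1)=\hat P_i^{(a)}.
\end{equation}
On the diagonal use $E(a-1,a)=E(a,a+1)=0$, together with $A(a-1,a+1)=a^2-1$ and
$A(a,a+2)=a(a+2)-h(a,a)$. This gives
\begin{equation}\label{eq:diag}
m(a,a)=d_a-1,\qquad\hat p(a,a)=d_a.
\end{equation}
By Lemma \ref{lem:spin} all these numbers are nonnegative, so $\psi$ comes from
an admissible configuration.

For $a<j$ the difference $h(a,j+1)-h(a,j)$ is $1$ if $(a,j)$ is exposed and $0$
otherwise. So \eqref{eq:counts} and \eqref{eq:diag} are exactly the letter
counts of a doubled array whose fold has configuration $\nu$. The words of the
fold can be chosen freely, and they determine the doubled array.
\end{proof}

\subsection{The two walks}

\begin{lemma}\label{lem:mirror}
Let $\mu_s=1$, $x\in\RC(\la;\mu,\mu)$ and $y=\dt\delta x$. Then $x$ is doubled
if and only if the shape of $y$ is a double and $y$ is doubled.
\end{lemma}

\begin{proof}
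Put $z=\delta x$. Let $c_t,e_t$ be the cells and letters of the walk of
$\delta$ on $x$, and $c'_t,e'_t$ those of $\dt$ on $z$. Give the cell $(a,j)$
the \emph{level} $a+j-2$. Step $t$ of a walk removes a letter on level $t$ and
deposits it on level $t-1$. We show that either hypothesis implies the
following.
\begin{enumerate}
\item[(W1)] There is a corner $(a,j)$ of $\la^\circ$, with $a\le j$ and level
$k$, such that $c'_t=c_t^*$ for $t\le k$ and $\{c_k,c'_k\}=\{(a,j),(j,a)\}$.
One walk stops at $(j,a)$. The other takes one extra step, from $(a,j)$ to
$(a,j+1)$.
\item[(W2)] If $\dt$ removes a letter deposited by $\delta$, then it does so in
a diagonal cell $c$ with $x_c=y_c=\R$.
\end{enumerate}

\emph{Suppose that $x$ is doubled.} Call $c\in\la^\circ$ \emph{terminal} if
$c=(r,r)$ and $\xi_r=1$, or if $c$ is off the diagonal and whichever of
$c,c^*$ lies below the diagonal holds the empty word. Assume that
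$c_t\in\la^\circ$ is not terminal and that $c'_t=c_t^*$.

If $c_t$ is off the diagonal, or is diagonal with a word of more than one
letter, then $x_{c_t^*}$ is nonempty and $\delta$ does not remove its first
letter. So $e'_t$ is that letter, and it is opposite to $e_t$.

Otherwise $c_t=(a,a)$ with $x_{aa}=\R$ and $\xi_a\ge2$. Then $c_{t+1}=(a,a+1)$
is not a corner of $\la$, so it remains in the shape of $z$. Thus $\dt$ cannot
stop at $(a,a)$, and $\delta$ must have deposited a letter there. This forces
$e_{t+1}=\D$ and $z_{aa}=\D$, so $e'_t=\D$ is again opposite to $e_t$. The cell
$c_{t+1}$ is not terminal, since it contains a $\D$. So the next letter
$e'_{t+1}=\R$ is deposited in $(a,a)$, and $y_{aa}=\R$.

In both cases $c'_{t+1}=c_{t+1}^*$. These two cells lie in $\la^\circ$, because
one of them is on or below the diagonal. Hence the walks reach terminal cells
on some level $k$.

If $c_k=(r,r)$, then $x_{rr}=\R$ by (A). So $\delta$ stops at $(r,r+1)$ and
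$\dt$ stops at $(r,r)$. Otherwise let $(j,a)$, with $j>a$, be the terminal cell
below the diagonal. Then $x_{aj}$ is empty or equal to $\R$. If $\delta$ visits
$(j,a)$, it stops there, so $(j,a)$ is a corner of $\la$. If $\delta$ visits
$(a,j)$, it does not step down from there. It therefore deposits nothing in
$(j,a)$, and deletes neither $(j+1,a)$ nor $(j,a+1)$. So $\dt$ stops at
$(j,a)$, which is again a corner of $\la$. In either case $(a,j)$ is a corner
of $\la^\circ$ and is exposed. The words in $(a,j)$ and $(a,j+1)$ are therefore
$\R$ and the empty word, and the other walk takes one extra step. This proves
(W1) and (W2).

\emph{Suppose that $y$ is doubled.} The two deleted cells are $(a,j+1)$ and
$(j,a)$, for a corner $(a,j)$ of $\la^\circ$ with $a\le j$. Let $k$ be its
level. If $c'_{t+1}$ is not in the first row or column, then $e'_t$ is the
first letter of $y$ in the cell $c'_{t+1}-(1,1)$. Likewise $e_t$ is the last
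letter of $z$ in the cell $c_{t+1}-(1,1)$.

The walk that ends at $(a,j+1)$ comes from $(a,j)$. This is clear if $a=1$. If
$a>1$, the cell $(a-1,j)$ is exposed for the shape of $y$, so it holds a
nonempty power of $\R$. This settles the case where the walk is that of $\dt$.
If it is that of $\delta$, then $\dt$ deposits nothing on level $k-1$, so the
word of $z$ in $(a-1,j)$ ends in $\R$ as well. Thus $c'_k=c_k^*$.

Now descend on $t<k$, assuming $c'_{t+1}=c_{t+1}^*\in\la^\circ$. In the first
row and column the previous steps are forced, and they are opposite. Otherwise
put $b=c_{t+1}-(1,1)$. Neither $b$ nor $b^*$ is exposed for the shape of $y$,
so $y_b=\overline{y_{b^*}}$ if $b$ is off the diagonal. In that case $y_b$ is
nonempty and $\dt$ deposits nothing in $b$. So $e_t$ is the last letter of
$y_b$, which is opposite to $e'_t$. The same conclusion holds if $b$ is
diagonal and $y_b$ has more than one letter.

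If $b$ is diagonal and $y_b=\R$, then $e'_t=\R$. As $z_b$ is nonempty, the walk
of $\dt$ passed through $b$ one step earlier. It stepped down from $b$, so
$z_b=\D$ and $e_t=\D$. The next stage of the descent then gives $e_{t-1}=\R$
and $c_{t-1}=b$, so $x_b=\R$. In all cases $c'_t=c_t^*$, and (W1) and (W2)
follow.

\emph{Conclusion.} By (W1), the shape of $y$ is the double of $\xi$ with the
cell $(a,j)$ removed. Consider a cell $c$ of this shape other than the diagonal
cells in (W2). There is a word $w_c$ such that
\[
x_c=e'\,w_c\,e,\qquad y_c=f'\,w_c\,f.
\]
Here $e$ and $f$ are the letters removed and deposited by $\delta$, while $e'$
and $f'$ are those removed and deposited by $\dt$; any of them may be absent.
Apart from the extra step, the letters $e',f'$ of $c^*$ are opposite to the
letters $e,f$ of $c$. So these steps preserve the relations
$x_c=\overline{x_{c^*}}$ and $x_c=\bar u\R u$, in both directions. They deposit
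nothing in a cell exposed for $\la$, and can only remove an $\R$ from it. So
they also preserve the surplus $\R$ of such a cell.

The extra step carries the only letter of $(a,j)$ to $(a-1,j)$, or discards it
if $a=1$. The cell $(a-1,j)$ is the only one that becomes exposed. By (A)
applied to $y$, the mirror word there consists of letters $\R$, so it does not
matter at which end the surplus $\R$ sits. Hence $x$ is doubled if and only if
$y$ is.
\end{proof}

\begin{proof}[Proof of (II)]
We use induction on $n$. Suppose $\mu_s=k>1$, and apply both maps of Theorem
\ref{thm:A}(2). The tableau $\Phi(x)$ does not change. The array gains an $\R$
at the right end of $x_{1j}$ and a $\D$ at the left end of $x_{j1}$, for each
$j<k$. The new array is doubled if and only if the old one is. So we may assume
$\mu_s=1$. Then Theorem \ref{thm:A}(1) gives
$\Phi(\dt\delta x)=\Phi(x)_{n-1}$, and the first assertion follows from Lemma
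\ref{lem:mirror} and induction.

For the second assertion, note that the splitting above folds to the first step
of $\partial$. By (W1), at each step one of the two walks is on or above the
diagonal; follow that one. At a diagonal word $\bar u\R u$, the walk of
$\delta$ steps right unless $u$ ends in $\D$, and in that case the walk of
$\dt$ does. So the active end records which walk we are following. The
diagonal rule and rules (R) and (D) are then those of Lemma \ref{lem:walk}.
Rule (D$'$) describes the letter that $\delta$ deposits at the right end of a
diagonal word, and its exception is the case (W2). The extra step only moves a
surplus $\R$, which folding ignores. Finally, $\delta$ deletes the lower cell
$(j,a)$ exactly when the left ends are active. Thus $\partial$ is well defined,
and it removes the cell of the largest entry of $T(\Phi(x))$, with the correct
mark.
\end{proof}

\subsection{The statistic}

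\begin{proof}[Proof of (III)]
First let $\mu=(1^n)$. Let $x=(\tau,J')$ be doubled, with fold $(\nu,J,S)$, and
put $U=\Phi(x)$. By Lemma \ref{lem:double}(2) and Theorem \ref{thm:A}(3),
\begin{equation}\label{eq:maj}
cc(x)=\maj(U)=\binom n2+2\maj(\pi(U)).
\end{equation}
We compute $cc(x)$ in a second way. The definition of the vacancy numbers gives
\[
cc(\tau)+\tfrac12\sum_{a,j\ge1}m(a,j)\,p_j^{(a)}=n\,\ell(\tau^{(1)})=n(n-1),
\]
since $\ell(\tau^{(1)})=\psi(1,1)+n$. The sum of the labels in a word is the
number of pairs in which an $\R$ precedes a $\D$. This number is the same for
$w$ and $\bar w$. For $\bar u\R u$ it is twice the sum of the positions of the
letters $\D$ in $u$, by induction on the length of $u$. So $|J'|=2|J|+2|S|$.
With \eqref{eq:counts} and \eqref{eq:diag} we obtain
\[
cc(x)=n(n-1)+2|J|+2|S|-\sum_{a,i\ge1}m_i^{(a)}P_i^{(a)}
-\sum_{a=1}^r\binom{d_a}{2}.
\]
By \eqref{eq:center} this equals $\binom n2+2\,cc(\nu,J,S)$. Comparing with
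\eqref{eq:maj} gives
\begin{equation}\label{eq:ccmaj}
cc(\nu,J,S)=\maj(\pi(U)).
\end{equation}
Part (2) now follows from Lemma \ref{lem:double}(1).

Next let $\mu$ be any partition of $n$, and put $t_j=n-Q_j(\mu)$. Replacing
$\mu$ by $(1^n)$ raises $p_j^{(1)}$ by $t_j$, raises $P_i^{(1)}$ by $t_{i+1}$,
and raises $d_1$ by $t_1$. Nothing else changes. So we have inclusions
\[
\RC(\sigma;\kappa,\mu)\subset\RC(\sigma;\kappa,1^n),\qquad
\SRC(\xi,\mu)\subset\SRC(\xi,1^n),
\]
for every shape $\sigma$, and they preserve $cc$. We claim that for a doubled
array $x\in\RC(\la;1^n,1^n)$ the following are equivalent:
\begin{enumerate}
\item[(a)] the fold of $x$ lies in $\SRC(\xi,\mu)$;
\item[(b)] $x\in\RC(\la;1^n,\mu)$;
\item[(c)] $\dt^nx\in\RC(\sigma;\emptyset,\mu)$, where $\sigma$ is the shape of
$\dt^nx$.
\end{enumerate}

Condition (b) says that, for each $j$, the number $p_j^{(1)}-t_j$ is
nonnegative and bounds the labels of the strings of length $j$ in $\tau^{(1)}$.
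Let $r\ge2$. For $j=i+1\ge2$ this is the corresponding condition in (a),
because $p_{i+1}^{(1)}=P_i^{(1)}$. The case $j=2$ forces
$\ell(\mu)>\ell(\nu^{(1)})$, so $t_1$ is at most the length of $u^{(1)}$. The
condition for $j=1$ then says that $u^{(1)}$ ends in $t_1$ letters $\R$. This
is the condition on $S^{(1)}$ in (a). If $r=1$, the conditions for $j\ge2$ hold
automatically and $t_1\le n-1$, so the same argument applies. Thus (a) and (b)
are equivalent.

The map $\dt$ selects strings of label $0$, and changes the other labels by the
change in their vacancy numbers. Neither operation depends on $\mu$, so $\dt$
commutes with the inclusions. By Theorem \ref{thm:A}(1) it is, for $\mu$ as
well as for $(1^n)$, a bijection onto the union of the sets for all shapes with
one corner removed. Hence (b) and (c) are equivalent.

By Theorem \ref{thm:A}(1), $\Phi(\dt^nx)=\pi(\Phi(x))$. So by \eqref{eq:ccmaj}
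and Theorem \ref{thm:A}(3), the fold of $x$ has the same $cc$ as $\dt^nx$. By
(II) and Lemma \ref{lem:double}(3), each element of
$\RC(\sigma;\emptyset,1^n)$ equals $\dt^nx$ for exactly $g_{\xi\sigma}$ doubled
arrays $x$ of shape $\la$. Therefore
\[
\sum_{\SRC(\xi,\mu)}q^{cc}
=\sum_\sigma g_{\xi\sigma}\sum_{\RC(\sigma;\emptyset,\mu)}q^{cc}
=q^{n(\mu)}\sum_\sigma g_{\xi\sigma}K_{\sigma\mu}(q^{-1}),
\]
where the last step is \eqref{eq:KR}. Multiplying by $2^r$ and using
\eqref{eq:gK} gives \eqref{eq:main}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BKS} S.~C.~Billey, M.~Konvalinka and J.~P.~Swanson, \emph{Asymptotic
normality of the major index on standard tableaux}, Adv. in Appl. Math.
\textbf{113} (2020), 101972.

\bibitem{GOS} F.~M.~Goodman, K.~M.~O'Hara and D.~Stanton, \emph{A unimodality
identity for a Schur function}, J. Combin. Theory Ser. A \textbf{60} (1992),
143--146.

\bibitem{H} M.~D.~Haiman, \emph{On mixed insertion, symmetry, and shifted Young
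tableaux}, J. Combin. Theory Ser. A \textbf{50} (1989), 196--225.

\bibitem{HPS} G.~Hawkes, K.~Paramonov and A.~Schilling, \emph{Crystal analysis
of type $C$ Stanley symmetric functions}, Electron. J. Combin. \textbf{24}
(2017), Paper 3.51.

\bibitem{JL} N.~Jing and N.~Liu, \emph{Spin Kostka polynomials and vertex
operators}, Pacific J. Math. \textbf{325} (2023), 127--146.

\bibitem{KKR} S.~V.~Kerov, A.~N.~Kirillov and N.~Yu.~Reshetikhin,
\emph{Combinatorics, the Bethe ansatz and representations of the symmetric
group}, J. Soviet Math. \textbf{41} (1988), 916--924.

\bibitem{Ki} A.~N.~Kirillov, \emph{Rigged configurations and Catalan, stretched
parabolic Kostka numbers and polynomials: polynomiality, unimodality and
log-concavity}, arXiv:1505.01542.

\bibitem{KR} A.~N.~Kirillov and N.~Yu.~Reshetikhin, \emph{The Bethe ansatz and
the combinatorics of Young tableaux}, J. Soviet Math. \textbf{41} (1988),
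925--955.

\bibitem{KSS} A.~N.~Kirillov, A.~Schilling and M.~Shimozono, \emph{A bijection
between Littlewood--Richardson tableaux and rigged configurations}, Selecta
Math. (N.S.) \textbf{8} (2002), 67--135.

\bibitem{LS} A.~Lascoux and M.-P.~Sch\"utzenberger, \emph{Sur une conjecture de
H.~O.~Foulkes}, C. R. Acad. Sci. Paris \textbf{286} (1978), A323--A324.

\bibitem{M} I.~G.~Macdonald, \emph{Symmetric functions and Hall polynomials},
2nd ed., Oxford University Press, 1995.

\bibitem{OSSc} M.~Okado, A.~Schilling and T.~Scrimshaw, \emph{Rigged
configuration bijection and proof of the $X=M$ conjecture for nonexceptional
affine types}, J. Algebra \textbf{516} (2018), 1--37.

\bibitem{OSS1} M.~Okado, A.~Schilling and M.~Shimozono, \emph{A crystal to
rigged configuration bijection for nonexceptional affine algebras},
arXiv:math/0203163.

\bibitem{OSS2} M.~Okado, A.~Schilling and M.~Shimozono, \emph{Virtual crystals
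and fermionic formulas of type $D_{n+1}^{(2)}$, $A_{2n}^{(2)}$, and
$C_n^{(1)}$}, Represent. Theory \textbf{7} (2003), 101--163.

\bibitem{Sa} B.~E.~Sagan, \emph{Shifted tableaux, Schur $Q$-functions, and a
conjecture of R.~Stanley}, J. Combin. Theory Ser. A \textbf{45} (1987),
62--103.

\bibitem{Sch} A.~Schilling, \emph{$X=M$ theorem: fermionic formulas and rigged
configurations under review}, arXiv:math/0512161.

\bibitem{St} R.~P.~Stanley, \emph{Log-concave and unimodal sequences in
algebra, combinatorics, and geometry}, Ann. New York Acad. Sci. \textbf{576}
(1989), 500--535.

\bibitem{Ste} J.~R.~Stembridge, \emph{Shifted tableaux and the projective
representations of symmetric groups}, Adv. Math. \textbf{74} (1989), 87--134.

\bibitem{V} D.~Volin, \emph{String hypothesis for $\mathfrak{gl}(n|m)$ spin
chains: a particle/hole democracy}, Lett. Math. Phys. \textbf{102} (2012),
1--29.

\bibitem{WW1} J.~Wan and W.~Wang, \emph{Spin invariant theory for the symmetric
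group}, J. Pure Appl. Algebra \textbf{215} (2011), 1569--1581.

\bibitem{WW2} J.~Wan and W.~Wang, \emph{Spin Kostka polynomials}, J. Algebraic
Combin. \textbf{37} (2013), 117--138.

\bibitem{Wo} D.~R.~Worley, \emph{A theory of shifted Young tableaux}, Ph.D.
thesis, MIT, 1984.

\end{thebibliography}

\end{document}
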